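# The exact rate in the functional central limit theorem for multiscale reaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a stochastic reaction network in which slow species, of abundance $N$, interact in both directions with fast species of abundance one. The fast reactions may run on many different time scales. Under recurrence and nondegeneracy conditions, we couple the slow concentrations with their Gaussian approximation so that the uniform error is $O(\log N/N)$. We show that no coupling does better. The Prokhorov distance in the functional central limit theorem therefore has exact order $\log N/\sqrt N$. For first-order fast subsystems the hypotheses can be read off the reaction graph. They hold for all five networks for which Enger and Pfaffelhuber proved convergence without a rate.

## 1. Introduction

Enger and Pfaffelhuber [5, Theorem 1] give a perturbed test function criterion for weak convergence of slow–fast Markov processes. They use it to prove laws of large numbers and functional central limit theorems (CLTs) for networks whose fast subsystem is first order. Fast species may be consumed much faster than they are produced. For each network, correctors must be found and compact containment checked. The criterion gives no rate.

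The best related results that I know of are the following.

* **Multiscale networks.** Kang, Kurtz and Popovic [8] prove functional CLTs, without rates. Cappelletti and Wiuf [4] eliminate intermediate species at the level of the law of large numbers. Huguet [7] treats a different regime, with a piecewise deterministic limit.
* **No fast variable.** Kurtz [11] obtains the pathwise error $O(\log N/N)$ from the Komlós–Major–Tusnády (KMT) theorem [10]; see also [6, Chapter 11].
* **No feedback.** Merlevède and Rio [12], and Bashtova and Shashkin [2], obtain the KMT rate for additive functionals with independent, identically distributed regeneration cycles.
* **Other averaging models.** Bakhtin and Kifer [1] treat fully coupled diffusions, and Kifer [9] treats stationary fast motions. On the CLT scale their pathwise errors are small negative powers of $N$. Bourguin and Spiliopoulos [3] obtain the Wasserstein rate $N^{-1/4}$ at fixed times for fully coupled diffusions, when both of their small parameters equal $1/N$.

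We prove the KMT rate for **fully coupled** slow–fast jump processes, uniformly over hierarchies of fast time scales, together with a matching lower bound. To my knowledge the upper bound is new even for Michaelis–Menten kinetics.

There are two obstacles. Feedback alters about $\sqrt N$ of the regeneration cycles of the fast variable, and the random cycle lengths shift time by about $\sqrt N$ cycles. Estimated directly, each effect costs $N^{1/4}$ molecules. We remove the first by absorbing the feedback noise into a Brownian motion through a filtering argument (Lemma 4). We remove the second by a further KMT coupling, an idea adapted from [12] and [2].

## 2. Results

Fix a finite set of reactions $r$, with vectors $\zeta_r\in\mathbb R^d$ and $\eta_r\in\mathbb Z^{d'}$. Let $(V,Z)$ be a nonexplosive Markov process with deterministic initial state and $Z\in E\subset\mathbb Z^{d'}$, which jumps
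$$(v,z)\longrightarrow (v+\zeta_r/N,\ z+\eta_r)\quad\text{at rate }N\lambda_r(v,z).$$
The functions $\lambda_r$ may depend on $N$ and need not be bounded uniformly in $N$. Put $q=\sum_r\lambda_r$.

The *frozen chain* at $v$ jumps from $z$ to $z+\eta_r$ at rate $\lambda_r(v,z)$. Fix a state $o\in E$. Run the frozen chain from $z$ until the first reaction after which it is at $o$; reactions with $\eta_r=0$ count. Let $\tau$ be the duration of this path, $n$ its number of reactions, and $\xi$ the sum of their vectors $\zeta_r$. Write $P_{v,z}$ for its law, and $P_v=P_{v,o}$. Such a path from $o$ is a *cycle*.

Let $K\ge1$, and let $D\subset\mathbb R^d$ be open and convex, with diameter at most $K$. We assume the following for all $v\in D$.

**(H1)** Each $\lambda_r(\cdot,z)$ is $C^2$ on $D$, and $|\nabla\lambda_r|+|\nabla^2\lambda_r|\le K\lambda_r$.

**(H2)** $q(v,o)\le K$, and $E_{v,z}\,e^{(\tau+n)/K}\le K$ for $z\in\{o,Z(0)\}$.

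Define
$$F(v)=\frac{E_v\xi}{E_v\tau},\qquad \Sigma(v)=\frac{E_v\big[(\xi-F(v)\tau)(\xi-F(v)\tau)^\top\big]}{E_v\tau}.$$
These are the long-run mean and covariance per unit time of the displacement in the frozen chain. With $B$ a Brownian motion, let
$$\dot W=F(W),\quad W(0)=V(0),\qquad dU=\nabla F(W)U\,dt+\Sigma(W)^{1/2}dB,\quad U(0)=0.$$

**(H3)** On $[0,T]$, $W$ stays at distance at least $1/K$ from $D^c$.

Let $H$ be the linear span of the possible values of $\xi$ under $P_v$. By (H1), it does not depend on $v$. Our nondegeneracy condition concerns only $H$, so conservation laws are allowed.

**(ND)** $E_v(u\cdot\xi)^2\ge |u|^2/K$ for $u\in H$ and $v\in D$.

Put
$$\mathcal E_N=\sup_{t\le T}\big|V(t)-W(t)-N^{-1/2}U(t)\big|.$$
Let $\pi_N$ be the Prokhorov distance, for the uniform norm, between $\sqrt N(V-W)$ and $U$. That is, $\pi_N$ is the infimum of the $\delta$ for which some coupling has $P(\sqrt N\mathcal E_N>\delta)\le\delta$.

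**Theorem 1.** Assume (H1)–(H3) and $N\ge2$. The constants below depend only on $K$, $T$, $p$ and the reaction vectors.

**(a)** If (ND) holds, then for every $p\ge1$ there is a coupling with
$$P\Big(\mathcal E_N>C\,\frac{\log N}{N}\Big)\le CN^{-p}.$$

**(b)** If (ND) holds and $H\ne\{0\}$, then there is $c>0$ such that every coupling satisfies
$$P\Big(\mathcal E_N\le c\,\frac{\log N}{N}\Big)\le \frac CN.$$
Together with (a), this gives, for large $N$,
$$c\,\frac{\log N}{\sqrt N}\le\pi_N\le C\,\frac{\log N}{\sqrt N}.$$

**(c)** Without (ND), we still have $\pi_N\to0$, uniformly over the models satisfying (H1)–(H3).

As in [5], the centring $W$ may depend on $N$, and so may $U$. If $\nabla F(W)$ and $\Sigma(W)$ converge uniformly, then $U$ converges in law and we obtain a CLT in the usual form.

### First-order fast subsystems

Consider mass-action networks, scaled as in [5], in which each reaction consumes at most one fast molecule and produces at most one. Draw reaction $r$ as an arrow from the fast species $i(r)$ it consumes to the one it produces, using a vertex $\varnothing$ for "none". With $z_\varnothing=1$, the rates are
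$$\lambda_r(v,z)=\kappa_rN^{\gamma_r}z_{i(r)}\prod_{k=1}^d\ \prod_{0\le l<\nu_{rk}}(v_k-l/N),\qquad \kappa_r>0,\quad \gamma_r\in\mathbb R.$$
Let $\gamma(i)$ be the maximum of $0$ and the exponents $\gamma_r$ with $i(r)=i$. Call $r$ *dominant* if $\gamma_r=\gamma(i(r))$.

Let $Z(0)$ be independent of $N$, with at least one molecule in each connected component that does not contain $\varnothing$. Let $D$ be a fixed bounded open convex set on which the concentrations of all slow reactants are positive and bounded away from zero. We add a null reaction $\varnothing\to\varnothing$ with $\lambda=1$ and $\zeta=0$, which does not change the process.

**Proposition 2.** Suppose that each connected component has a *root* $i$ with $\gamma(i)=0$, reachable from every vertex of the component along dominant arrows. Suppose that $\varnothing$ is the root of its component. Then (H1) and (H2) hold for large $N$, with $K$ independent of $N$.

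Moreover, (ND) holds if the displacements of closed walks through roots are spanned by those of such walks that use only dominant arrows. In particular, it holds if all arrows are dominant.

**Scope.** Theorem 1 does not require a first-order fast subsystem. It is, however, a theorem about jump systems with Gaussian fluctuations, and does not replace the abstract criterion of [5] for other limits. It excludes reactants at zero concentration, and fast loops that typically fire an unbounded number of times per cycle. I claim no rate without (ND).

## 3. Two coupling lemmas

Fix $p$. We may assume that $N$ is large. Constants $c,C>0$ may change from line to line. Put
$$\varepsilon=\sqrt{\log N/N}.$$
An event holds *whp* if its probability is at least $1-CN^{-p}$. For processes on an interval of length at most $CN$, write $A\approx A'$ if $\sup|A-A'|\le C\log N$ whp. A deterministic function is *slow* if it is bounded by $C$ and has Lipschitz constant at most $C/N$. We enlarge probability spaces and glue couplings as needed.

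We use three elementary facts.

**(E1)** If $A\approx A'$ and $f$ is slow, then $\int f\,dA\approx\int f\,dA'$. This is integration by parts.

**(E2)** If $f$ is predictable and $\sup|f|\le C\varepsilon$ whp, then $\int f\,dB\approx0$.

**(E3)** If $M=\int f\,dB$ with $|f|\le C$, then whp
$$\sup|M|\le CN\varepsilon,\qquad |M(s')-M(s)|\le\tfrac12|s'-s|+C\log N\quad\text{for all }s,s'.$$

Facts (E2) and (E3) follow from the exponential martingale inequality, with a union bound over integer starting times for the last estimate.

**Lemma 3.** Let $\Lambda$ be a centred càdlàg process with independent increments and $\Lambda(0)=0$, in dimension at most $d+1$, on $[0,k]$ for an integer $k\le CN$. Suppose that each $\Lambda(i+1)-\Lambda(i)$ has identity covariance, and that
$$E\exp\Big(c\sup_{i\le s\le i+1}|\Lambda(s)-\Lambda(i)|\Big)\le C.$$
Then $\Lambda$ can be coupled with a standard Brownian motion $B$ so that $\Lambda\approx B$.

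*Proof.* We use Zaitsev's theorem ([13]; see [14, Theorem 2]). Take $k$ independent centred vectors with identity covariance, not necessarily identically distributed. Suppose that, for some $\tau_0\ge1$, their log-Laplace transforms $\varphi$ are analytic on the complex ball of radius $1/\tau_0$ and satisfy $|\partial_u\partial_v^2\varphi|\le\tau_0|u||v|^2$ there. Then they can be coupled with independent standard Gaussian vectors so that the maximal difference $\Delta$ of the partial sums satisfies $Ee^{c\Delta}\le(k+1)^C$. Here $c,C$ depend only on $\tau_0$ and the dimension.

Our moment bound keeps the Laplace transforms of the unit increments within $1/2$ of $1$ on a fixed complex ball. Cauchy's estimates then give Zaitsev's condition with $\tau_0\le C$. Interpolate the Gaussian sums by Brownian bridges. Whp both processes oscillate by at most $C\log N$ on every unit interval. ∎

The martingale $M$ in the next lemma may be larger than $N^{1/4}$, and it may depend on $B$.

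**Lemma 4 (absorption).** Let $B$ be a standard Brownian motion in dimension at most $d+1$. Let $\Pi$ be an independent Poisson random measure with intensity $\mu_s(dx)\,ds$, and $\tilde\Pi$ its compensated version. Let $f$ be vector valued and predictable for their joint filtration, with
$$\int|f(s,x)|^2e^{c|f(s,x)|}\mu_s(dx)\le C\varepsilon .$$
Put $M=\int f\,d\tilde\Pi$. Then there is a standard Brownian motion $\tilde B$ with $B+M\approx\tilde B$ on $[0,CN]$.

*Proof.* Set $f=0$ beyond the time horizon. Let $h=1/\varepsilon$ and
$$\Delta_i=M(ih)-M((i-1)h),\qquad \mathcal G_i=\sigma\big(B|_{[0,ih]},\ \Pi|_{[0,(i-1)h]}\big),$$
with $M(-h)=0$. Conditionally on the whole path of $B$, the measure $\Pi$ is still Poisson and $f$ is still predictable. Since $h\varepsilon=1$, the exponential martingale inequality gives
$$E[\Delta_i\mid\mathcal G_i]=0,\qquad P\Big(\sup_{(i-1)h\le s\le ih}|M(s)-M((i-1)h)|>x\ \Big|\ \mathcal G_i\Big)\le Ce^{-cx}.\tag{1}$$

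We spread $\Delta_i$ over the *next* block. For $0\le u\le h$, put
$$O_i(u)=B(ih+u)-B(ih)+\frac uh\Delta_i,\qquad \hat\Delta_i(u)=E\big[\Delta_i\mid\mathcal G_i,\ O_i|_{[0,u]}\big].$$
The Brownian increments here are independent of $(\mathcal G_i,\Delta_i)$. Hence the usual innovation process of filtering theory,
$$O_i(u)-\frac1h\int_0^u\hat\Delta_i(u')\,du',$$
is a continuous martingale for $\mathcal G_i\vee\sigma(O_i|_{[0,u]})$, with quadratic variation $u\,\mathrm{Id}$. By Lévy's theorem it is a Brownian motion independent of $\mathcal G_i$. It is also $\mathcal G_{i+1}$-measurable. Concatenating these pieces therefore gives a Brownian motion $\tilde B$.

With $e_i=h^{-1}\int_0^h\hat\Delta_i$, we have
$$\tilde B(ih+u)=B(ih+u)+M((i-1)h)+\frac uh\Delta_i-\frac1h\int_0^u\hat\Delta_i-\sum_{k<i}e_k.\tag{2}$$
By (1), it remains to bound the last two terms.

Let $\chi$ be the conditional law of $\Delta_i$ given $\mathcal G_i$. Bayes' formula gives
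$$\hat\Delta_i(u)=\frac{\int xe^{\psi(x)}\chi(dx)}{\int e^{\psi(x)}\chi(dx)},\qquad \psi(x)=\frac{x\cdot O_i(u)}h-\frac{u|x|^2}{2h^2}.$$
Since $\chi$ is centred, Jensen's inequality bounds the denominator below by $e^{-C/h}$. For the same reason we may replace $e^\psi$ by $e^\psi-1$ in the numerator. Using $|e^\psi-1|\le|\psi|e^{\psi^+}$ and (1), we get
$$|\hat\Delta_i(u)|\le C\,\frac{1+|O_i(u)|}{h}\qquad\text{if }|O_i(u)|\le h^{3/4}.$$

The event $\sup_u|O_i(u)|>h^{3/4}$ has conditional probability at most $Ce^{-c\sqrt h}$. So whp $|\hat\Delta_i(u)|\le1$ for all $i$ and $u$. Also $E[|\hat\Delta_i(u)|^4\mid\mathcal G_i]\le C$ by Jensen's inequality, and $E[|O_i(u)|^2\mid\mathcal G_i]\le Ch$. It follows that
$$E[e_i\mid\mathcal G_i]=0,\qquad E[|e_i|^2\mid\mathcal G_i]\le C/h .$$

Let $x_i$ be a fixed coordinate of $e_i$, or of $-e_i$. Since $e^{\min(x,1)}\le1+x+x^2$ for real $x$, the sequence
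$$\exp\sum_{k<i}\big(\min(x_k,1)-C/h\big)$$
is a supermartingale. There are at most $CN/h$ blocks, and $N/h^2=\log N$. The maximal inequality shows that whp all the sums $\sum_{k<i}\min(x_k,1)$ are at most $C\log N$. Whp the truncation is inactive, so $\max_i|\sum_{k<i}e_k|\le C\log N$. Now (2) proves the lemma. ∎

## 4. Cycles

From now on we use fast time: $X(t)=NV(t/N)$, and reaction $r$ fires at rate $\lambda_r(X/N,z)$. Put
$$L=\log^2N,\qquad D'=\{v:\operatorname{dist}(v,D^c)>1/(4K)\}.$$
The set $D'$ is convex.

Let $\omega$ be a path with reactions $r_1,\dots,r_n$, holding times $t_1,\dots,t_n$ and fast states $z_0,\dots,z_n$. Define its *size* and its *increment* by
$$\ell(\omega)=n+\sum_i t_i\Big(1+\sup_{v\in D}q(v,z_{i-1})\Big),\qquad j(\omega)=(\tau,\xi).$$
The duration and all partial displacements of $\omega$ are at most $C\ell$. For a cycle, $j$ lies in $\mathbb H=\mathbb R\times H$. Put
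$$m(v)=E_v\tau,\qquad b(v)=\frac{E_vj}{m(v)}=(1,F(v)),\qquad a(v)=\frac{E_v[jj^\top]}{m(v)}.$$

Let $Q_{v,z}$ be the analogue of $P_{v,z}$ for the true process started at $(Nv,z)$, with $\ell=\infty$ if the path never ends. Define
$$\nu_v(d\omega)=m(v)^{-1}1_{\{\ell\le L\}}\,Q_{v,o}(d\omega).$$

**Lemma 5.** The functions $m,1/m,b,a$ have $C^2$ norms at most $C$ on $D$. For $v,v'\in D'$ and $z\in\{o,Z(0)\}$,
$$Q_{v,z}(\ell>x)\le Ce^{-cx}\quad(x\le L),\qquad \int e^{c\ell}\,d\nu_v\le C,\tag{3}$$
$$\Big|\log\frac{d\nu_{v'}}{d\nu_v}\Big|\le C_0\,\ell\,|v-v'|,\tag{4}$$
$$\int j\,d\nu_v=b(v)+O(1/N),\qquad \int jj^\top d\nu_v=a(v)+O(1/N).\tag{5}$$
Under (ND), $a(v)\ge c\,\mathrm{Id}$ on $\mathbb H$.

*Proof.* By (H1), each rate either vanishes on $D$ or varies there by a factor of at most $e^{K^2}$. Given the reaction sequence, the variables $t_iq(v,z_{i-1})$ are independent standard exponentials under $P_{v,z}$. So (H2) and the Cauchy–Schwarz inequality give $E_{v,z}e^{c\ell}\le C$.

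The density of $P_{v,z}$ is
$$\prod_i\lambda_{r_i}(v,z_{i-1})\,e^{-t_iq(v,z_{i-1})}.\tag{6}$$
By (H1), the first two $v$-derivatives of its logarithm are bounded by $C\ell$. The exponential moment allows differentiation under the integral. Since $m\ge1/q(v,o)\ge1/K$, the $C^2$ bounds follow.

The density of $Q_{v,z}$ is (6), with $v$ replaced in the $i$-th factor by $v+N^{-1}\sum_{k<i}\zeta_{r_k}$. For $\ell\le L+1$ these points lie in $D$. This gives (4), and also
$$|\log(dQ_{v,z}/dP_{v,z})|\le C\ell^2/N\qquad\text{on }\{\ell\le L+1\}.$$
The same bound holds for paths stopped when their running size first exceeds $L$. Such paths have size at most $L+1$, and their densities have the same form, possibly with a final holding factor. The stopped path determines the event $\{\ell>x\}$ for $x\le L$. Now (3) and (5) follow from $E_{v,z}e^{c\ell}\le C$.

Finally, let $(u_0,u)\in\mathbb H$. The first holding time is independent of the rest of the cycle and has variance at least $K^{-2}$. Hence, in $L^2(P_v)$,
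$$\|u_0\tau+u\cdot\xi\|_2\ge|u_0|/K.$$
By (ND), the same norm is at least $K^{-1/2}|u|-C|u_0|$. Together these bounds prove the last claim. ∎

## 5. Gaussian approximation of the cycle process

Since $F$ is bounded, (H3) gives an integer $S$ with $N(T+c)\le S\le CN$ such that
$$w_s=W(s/N)$$
stays at distance at least $1/(2K)$ from $D^c$ for $s\le S$.

Split the true path into an initial piece, with law $Q_{V(0),Z(0)}$, and the subsequent cycles. Reveal the cycles according to an auxiliary clock $s$. The initial piece is revealed at $s=0$. If the revealed path ends at concentration $v$, the next cycle is revealed at rate $1/m(v)$ (at rate $1$ if $v\notin D$).

Let $\Theta(s)$ be the total duration revealed by clock time $s$. Set
$$Y(s)=\big(\Theta(s),X(\Theta(s))\big),\qquad y(s)=(s,Nw_s).$$
Superscripts $0$ and $1$ denote time and space components. Note that $\dot y(s)=b(w_s)$, and that $|Y(0)-y(0)|\le C\log N$ whp by (3).

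**Proposition 6.** Assume (ND). There is a coupling with a standard Brownian motion $B$ in $\mathbb H$ such that $Y\approx y+\Xi$ on $[0,S]$, where
$$d\Xi=N^{-1}\big(0,\nabla F(w_s)\Xi^1\big)\,ds+a(w_s)^{1/2}dB,\qquad \Xi(0)=0.\tag{7}$$
Moreover, whp every piece revealed by time $S$ has size at most $C\log N$.

*Proof.* By (E3) and Gronwall's inequality, we can fix a constant $A$ such that the solution of (7) satisfies
$$\sup|\Xi|\le AN\varepsilon/2\quad\text{whp}.\tag{8}$$
The *tube* at time $s$ is the closed ball of radius $AN\varepsilon$ about $y(s)$. For $x\in\mathbb R^{1+d}$, let $[x]_s$ be the projection of $x^1/N$ onto the closed ball of radius $A\varepsilon$ about $w_s$.

**Step 1: separating the feedback.** Put
$$\rho_s(x,\omega)=\frac{d\nu_{[x]_s}}{d\nu_{w_s}}(\omega),\qquad \rho_-(\omega)=e^{-C_0A\varepsilon\ell(\omega)}.$$
By (4), and because $\varepsilon L\to0$, on $\{\ell\le L\}$ we have
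$$0\le\rho_s(x,\omega)-\rho_-(\omega)\le C\varepsilon\ell\le1,\qquad |\rho_s(x,\omega)-\rho_s(x',\omega)|\le\frac{C\ell\,|x-x'|}{N}.\tag{9}$$

Take two independent Poisson measures, independent of the initial piece. The measure $\Pi_0$ has intensity $\rho_-(\omega)\nu_{w_s}(d\omega)\,ds$. The measure $\Pi$ has intensity $\nu_{w_s}(d\omega)\,du\,ds$, with $u\in[0,1]$. For a càdlàg input $I$, let $\mathcal S(I)$ be the solution $x$ of
$$x(s)=I(s)+\int_{(0,s]}j(\omega)\,1\{u\le\rho_{s'}(x(s'-),\omega)-\rho_-(\omega)\}\,\Pi(ds',d\omega,du).$$
It is well defined because $\Pi$ has finitely many points.

Choose $I=Y(0)+\int j\,d\Pi_0$ and put $\bar Y=\mathcal S(I)$. This process receives cycles with intensity $\nu_{[\bar Y(s-)]_s}$. We can therefore construct the true process so that $Y$ and $\bar Y$ have the same cycles until $\bar Y$ leaves the tube or $Y$ receives a cycle of size greater than $L$. By (3), the latter happens first, and by time $S$, with probability at most $CNe^{-cL}$. Also by (3), whp all points of $\Pi_0$ and $\Pi$ have size at most $C\log N$.

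It now suffices to prove $\bar Y\approx y+\Xi$. By (8), this also keeps $\bar Y$ in the tube whp.

**Step 2: making the input Gaussian.** Put
$$b_0(s)=\int j\rho_-\,d\nu_{w_s},\qquad a_0(s)=\int jj^\top\rho_-\,d\nu_{w_s}.$$
By Lemma 5, $a_0$ is slow and $a_0(s)=a(w_s)+O(\varepsilon)$. Hence $a_0$ is uniformly positive on $\mathbb H$, and $a_0^{1/2}$ is slow.

The process $\Lambda=\int a_0^{-1/2}j\,d\tilde\Pi_0$ satisfies the hypotheses of Lemma 3, by (3). So $\Lambda\approx B'$ for a Brownian motion $B'$ in $\mathbb H$. We take $(\Pi_0,B')$, $\Pi$ and the initial piece to be independent. By (E1) and (E2),
$$I\approx I':=y(0)+\int b_0\,ds+\int a(w_s)^{1/2}dB'.$$
Let $Y'=\mathcal S(I')$, built from the same $\Pi$.

**Step 3: $\bar Y\approx Y'$.** Condition on $(I,I')$, which is independent of $\Pi$, and put $R=\sup|I-I'|$. Let $\Gamma(s)$ be the sum of $|j|$ over the points of $\Pi$, up to time $s$, that are accepted by exactly one of $\bar Y$ and $Y'$. Then
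$$|\bar Y-Y'|\le R+\Gamma.$$
By (9), such points arrive with intensity at most $CN^{-1}(R+\Gamma)\,\ell\,\nu_{w_s}(d\omega)$. By (3),
$$\int\ell\,(e^{\vartheta|j|}-1)\,d\nu_{w_s}\le C\vartheta\qquad\text{for }0\le\vartheta\le c.$$
Thus, with $\vartheta_s=ce^{-C_1s/N}$ and $C_1$ large, $\exp(\vartheta_s(R+\Gamma(s)))$ is a nonnegative supermartingale. Since $S\le CN$, Markov's inequality gives
$$P\big(\Gamma(S)>C(R+x)\mid I,I'\big)\le e^{-x}.$$
Taking $x=p\log N$ proves $\bar Y\approx Y'$.

**Step 4: absorbing the feedback.** The process $Y'$ is adapted to $(B',\Pi)$. Compensating its jumps gives
$$Y'=y(0)+\int\!\!\int j\,d\nu_{[Y'(s)]_s}\,ds+\int a(w_s)^{1/2}\,d(B'+M),$$
where $M=\int f\,d\tilde\Pi$ and
$$f=a(w_s)^{-1/2}j(\omega)\,1\{u\le\rho_s(Y'(s-),\omega)-\rho_-(\omega)\}.$$
By (3) and (9), $f$ satisfies the hypothesis of Lemma 4. So $B'+M\approx B$ for a Brownian motion $B$. Define $\Xi$ by (7) with this $B$.

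While $Y'$ is in the tube, (5) and Taylor's formula give
$$\int j\,d\nu_{[Y'(s)]_s}=b(w_s)+N^{-1}\big(0,\nabla F(w_s)(Y'-y)^1\big)+O(\varepsilon^2).\tag{10}$$
Since $N\varepsilon^2=\log N$, (E1) and Gronwall's inequality give $Y'-y\approx\Xi$, up to and including the exit time from the tube. By (8), whp there is no exit by time $S$. Step 3 completes the proof. ∎

## 6. Return to physical time: proof of Theorem 1(a)

**Step 1: linearising the time change.** For $t\le NT$, let $s(t)=\inf\{s:\Theta(s)\ge t\}$. Work on the event that $\sup|Y-y|\le CN\varepsilon$ and all revealed pieces have size at most $C\log N$. Then $s(t)\le S$, and time $t$ lies in the piece revealed at $s(t)$. Hence
$$|\Theta(s(t))-t|+|Y^1(s(t))-X(t)|\le C\log N,\qquad |s(t)-t|\le CN\varepsilon.$$
Expanding $Nw_t$ about $s=s(t)$ gives
$$X(t)-Nw_t=(Y-y)^1(s)-F(w_s)(Y-y)^0(s)+O(\log N).\tag{11}$$
By Proposition 6,
$$X(t)-Nw_t\approx\hat U(s(t)),\qquad\text{where }\hat U(s)=\Xi^1(s)-F(w_s)\Xi^0(s).$$

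From (7) and $\frac d{ds}F(w_s)=N^{-1}\nabla F(w_s)F(w_s)$, we find
$$d\hat U=N^{-1}\nabla F(w_s)\hat U\,ds+g(s)\,dB,\qquad g(s)=\big(-F(w_s),\ \mathrm{Id}\big)\,a(w_s)^{1/2}.\tag{12}$$
Here $gg^\top=\Sigma(w_s)$, so $N^{-1/2}\hat U(N\cdot)$ has the law of $U$. With $\Phi$ the fundamental matrix of (12),
$$\hat U(s)=\Phi(s)\int_0^sG\,dB,\qquad G=\Phi^{-1}g.$$
Both $\Phi$ and $G$ are slow and $C^1$ on $[0,S]$. It remains to remove the random time $s(t)$.

**Step 2: a clock with independent increments.** We have $\Xi^0=\int\sigma(s)\cdot dB$, with $\sigma$ slow. Extend $B$ to $[0,\infty)$, and extend $\sigma$ and $G$ continuously by constants outside $[0,S]$. Let $J$ be the strong solution of
$$dJ=ds+\sigma(J)\cdot dB,\qquad J(0)=0,$$
and put
$$J^*(s)=\max_{[0,s]}J,\qquad \theta(t)=\inf\{s:J(s)>t\}.$$
By (E3), whp $\theta(NT)\le S$ and
$$|J(s)-s|+|J^*(s)-s|+|\theta(t)-t|\le CN\varepsilon\qquad(s\le S,\ t\le NT).\tag{13}$$
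Therefore $|\sigma(J(s))-\sigma(s)|\le C\varepsilon$, and (E2) gives $J\approx s+\Xi^0\approx\Theta$. In particular,
$$J(s(t))\approx t=J(\theta(t)).$$

By (E3), whp $|J(s')-J(s)|\ge\frac12|s'-s|-C\log N$ on $[0,S]$. Hence $s(t)\approx\theta(t)$. The drift in (12) is bounded whp, so (E3) gives
$$X(t)-Nw_t\approx\hat U(\theta(t)).\tag{14}$$

**Step 3: a second KMT coupling.** Since $J(\theta(t))=t$ is deterministic, the strong Markov property shows that $B\circ\theta$ has independent increments. The diffusion $J$ has unit drift and bounded diffusion coefficient, so
$$P\big(\theta(i+1)-\theta(i)>x\big)\le Ce^{-cx}.$$
Together with $P(\sup_{[0,x]}|B|>x)\le Ce^{-cx}$, this gives the exponential moment required in Lemma 3.

Optional stopping for $J(s)-s$ gives $E\theta(t)=t$. By Wald's identities, $B\circ\theta$ is centred and its unit increments have exactly identity covariance. Lemma 3 provides a Brownian motion $\beta$ with
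$$B\circ\theta\approx\beta\quad\text{on }[0,NT].$$

**Step 4: conclusion.** By (13), whp $|G(s)-G(J^*(s))|\le C\varepsilon$ on $[0,S]$. We use (E2), then integrate by parts and substitute $u=J^*(s)$:
$$\begin{aligned}
\int_0^{\theta(t)}G\,dB&\approx\int_0^{\theta(t)}G(J^*(s))\,dB(s)\\
&=G(t)B(\theta(t))-\int_0^tG'(u)B(\theta(u))\,du\\
&\approx G(t)\beta(t)-\int_0^tG'(u)\beta(u)\,du=\int_0^tG\,d\beta .
\end{aligned}$$
Replacing $\Phi(\theta(t))$ by $\Phi(t)$ in (14) costs at most $C\varepsilon\cdot N\varepsilon=C\log N$ whp. Therefore
$$X(t)-Nw_t\approx\Phi(t)\int_0^tG\,d\beta .$$
The process on the right has the law of $\sqrt N\,U(\cdot/N)$. Dividing by $N$ proves (a). ∎

## 7. Proofs of Theorem 1(b) and (c)

**Proof of (b).** We use a long-run argument of Erdős–Rényi type, as in the classical proof that the KMT rate is optimal. Take $p=1$.

By (ND) and (H2), there is $n_0\le C$ with $E_{V(0)}[|\xi|^2;\,n\le n_0]\ge c$. There are boundedly many reaction sequences of length at most $n_0$. So one of them forms a cycle with probability at least $c$ and has a displacement $\xi_*$ with $|\xi_*|\ge c$. Every state on this sequence has total rate at least $c$, since $E_{V(0)}\tau\le C$.

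Fix $\delta\in(0,1)$. Call a cycle *quick* if it follows this sequence and lasts at most $\delta$. By (H1), while the concentrations remain in $D$, a cycle of the true process is quick with conditional probability at least $\kappa=c\delta^{n_0}<1/2$. Put
$$\alpha=\frac1{4\log(1/\kappa)},\qquad k=\lfloor\alpha\log N\rfloor.$$
A block of $k$ cycles that starts in $D'$ is entirely quick with conditional probability at least $N^{-1/4}$.

By (3), whp the initial piece and the first $\lfloor\sqrt N\rfloor$ cycles have size at most $C\log N$. These cycles then start in $D'$ and end before time $NT$. They contain $\lfloor\sqrt N/k\rfloor$ disjoint blocks, so whp some block is entirely quick. On that block $X$ moves by at least $c_1\alpha\log N$, within time $\delta\alpha\log N$.

The process $Nw_t+\sqrt N\,U(t/N)$ has bounded diffusion coefficient and, whp, bounded drift. By Gaussian tail bounds and a union bound, for large $N$ all its increments over intervals of length at most $\delta\alpha\log N$ are whp at most
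$$C_2\big(\delta\alpha+\sqrt{\delta\alpha}\big)\log N.$$
The constants $c_1$ and $C_2$ do not depend on $\delta$. Since $\delta/\alpha\to0$ as $\delta\to0$, we can fix $\delta$ so that this bound is less than $\frac12c_1\alpha\log N$.

Each of these two high-probability events concerns only one of the two processes. So under any coupling, $N\mathcal E_N>\frac14c_1\alpha\log N$ with probability at least $1-C/N$. ∎

**Proof of (c).** Take any sequence of models with $N\to\infty$. By Lemma 5 and the Arzelà–Ascoli theorem, we may pass to a subsequence along which $F(W)$, $\nabla F(W)$ and $a(W)$ converge uniformly on $[0,T+c]$. It suffices to show that $\pi_N\to0$ along it.

Step 1 in the proof of Proposition 6 does not use (ND); carry it out with $A=1$. Let $\mathcal M$ be the martingale part of $\bar Y$. The martingale $N^{-1/2}\mathcal M(Nt)$ has jumps at most $CL/\sqrt N$. By (5), its predictable covariance is $\int_0^ta(W(u))\,du+O(\varepsilon)$. By the martingale CLT [6, Theorem 7.1.4], it converges to a continuous Gaussian martingale.

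The expansion (10) holds for $\bar Y$ too. So, until it exits the tube, $\bar Y-y$ is whp within $C\log N$ of the solution of (7) with noise term $d\mathcal M$. That solution is $O_P(\sqrt N)$, while the tube has radius $\sqrt{N\log N}$. Hence the exit probability tends to zero, and $N^{-1/2}(Y-y)(N\cdot)$ has the same continuous limit in law as $N^{-1/2}\Xi(N\cdot)$.

Identities (11) and (12) do not use (ND), and $\sup_t|s(t)-t|/N\to0$ in probability. Thus $\sqrt N(V-W)$ and $U$ converge in law to the same continuous process. Skorokhod representation gives $\pi_N\to0$. ∎

## 8. Reaction networks

**Proof of Proposition 2.** (H1) holds because the reactant concentrations are bounded away from zero.

Each component not containing $\varnothing$ conserves its number of molecules. Let $E$ be the set of states in which these numbers have their initial values. Let $o$ be the state in which all conserved molecules are at their roots and no other fast molecule is present.

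Fix $v\in D$. A molecule at a non-root vertex reacts at rate at least $c$, and chooses each dominant arrow with probability at least $c$. Let $\phi(i)$ be its expected number of steps from $i$ to the root. Then $1\le\phi\le C$ off the roots, and $\phi=0$ at the roots. Put $\phi(z)=\sum_iz_i\phi(i)$.

Write $q=q_0+q_1$, where $q_0$ is the total rate of arrows from roots. Then $1\le q_0\le C$ and $q_1\ge c\,\phi(z)$. Along the embedded jump chain, $\phi$ has bounded increments, and its drift is at most
$$\frac{Cq_0-q_1}{q_0+q_1}.$$
This is at most $-1/2$ when $\phi(z)>C_3$, for a suitable $C_3$. So, for small $c$, the expectation of $e^{c\phi}$ contracts by a fixed factor at each step outside $\{\phi\le C_3\}$. From states with bounded $\phi$, the number of steps needed to enter this set therefore has a uniform exponential tail.

At any $z\ne o$, with probability at least $c$ the next reaction moves a molecule one step along a shortest dominant path to its root. Thus from $\{\phi\le C_3\}$ the chain reaches $o$ in a bounded number of steps, with probability at least $c$. Repeated trials give a uniform exponential tail for $n$. Since $q\ge1$, the same holds for $\tau$. Also $q(v,o)\le C$. This proves (H2).

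During a cycle, the reactions decompose into closed walks through roots. So $H$ lies in the span of the displacements of these walks. Conversely, split a fixed dominant closed walk at its visits to the root. Each part occurs as a cycle with probability at least $c$, because the competing reactions from roots have total rate at most $C$. Under the spanning assumption, finitely many such cycles span $H$. This proves (ND). ∎

**The five networks of [5].** We use the species names of that paper.

* In the Michaelis–Menten network and the two Hill networks, $E_1$ is a root and all arrows are dominant.
* In the open network $S_1\rightleftharpoons E_1\rightleftharpoons E_2\to S_2$, the root is $\varnothing$ and all arrows are dominant.
* In the network of Cappelletti and Wiuf [5, §4.4], $E_1$ is a root and only the reaction with constant $\kappa_3$ is not dominant. Closed walks preserve the total number of $S_1$, $S_2$ and $S_3$ molecules. The dominant walks $E_1\to E_2\to E_1$ and $E_1\to E_3\to E_1$ have displacements $(-1,1,0)$ and $(-1,0,1)$, which span the corresponding plane.

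So in all five networks, $\pi_N$ has exact order $\log N/\sqrt N$ on any bounded time interval on which $W$ keeps the reactant concentrations bounded away from zero.

**Michaelis–Menten kinetics.** Take $M$ enzyme molecules and rate constants $\kappa_1$, $N^\gamma\kappa_2$, $N^\gamma\kappa_3$, with $\gamma\ge1$. Put $k_i=N^{\gamma-1}\kappa_i$ for $i=2,3$.

For one enzyme, $\tau$ is a sum of independent exponentials with rates $\kappa_1v$ and $k_2+k_3$. Independently of $\tau$, the substrate displacement is $-1$ with probability $k_3/(k_2+k_3)$, and $0$ otherwise. The enzymes in the frozen chain are independent, so their long-run means and variances add:
$$F(v)=-\frac{M\kappa_1k_3v}{\kappa_1v+k_2+k_3},\qquad \Sigma(v)=|F(v)|\left(1-\frac{2\kappa_1k_3v}{(\kappa_1v+k_2+k_3)^2}\right).$$
These agree with the generator computed in [5, §4.1]. For $\gamma=1$ they do not depend on $N$, and Theorem 1 gives the exact order of the distance to the Gaussian limit of [8].

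**Fast subsystems of higher order.** Suppose that $E$ is fixed and finite, the frozen chain is irreducible, (H1) holds, and all nonzero $\lambda_r$ lie in a fixed interval $[c,C]$. Then $o$ is reached in a bounded number of steps with probability bounded below, which gives (H2). Every fixed possible cycle has probability bounded below, which gives (ND). So Theorem 1 covers these networks too, whatever the order of their fast reactions.
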